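\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\drum}{\dim_{\rm rum}}

\begin{document}

\title[The RUM dimension of a crystal framework]{Energy growth, floppy modes and the RUM dimension of a crystal framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 74N05, 42B10, 14P05.\\
Key words and phrases: crystal framework, rigid unit mode, RUM dimension, floppy mode, crystal polynomial.}

\begin{abstract}
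Power proved that a crystal framework in $\bR^d$ has a local infinitesimal flex exactly when its floppy modes are of maximal order, and exactly when its rigid unit mode (RUM) spectrum has dimension $d$. We extend this theorem to every value $\rho$ of the RUM dimension. The kinetic energy of any nonzero flex, bounded or not, grows at least like $n^{d-\rho}$ on boxes of side $n$, and this rate is attained. The number of independent motions of the box that extend to bounded flexes is eventually a polynomial in $n$ of degree $\rho$. We characterise the frameworks with a flex vanishing at infinity and, for $d=2,3$, determine when there is a $p$-summable flex. We also determine all RUM spectra, with multiplicities, and all planar crystal polynomials. This solves Power's inverse problem and answers his question on the relation between periodic floppy modes and the RUM dimension.
\end{abstract}

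\maketitle

\section{Introduction}

Let $\C$ be a bar-joint framework in $\bR^d$, $d\geq 2$, generated from finitely many joints and bars by a lattice of translations. Its rigid unit mode spectrum $\Omega(\C)$ is the algebraic subset of the torus $\bT^d$ which records the phases of its phase-periodic infinitesimal flexes. For frameworks that model silicates this set accounts for the wave vectors of observed low energy phonons. It may consist of points, lines, planes or curved surfaces, as in Giddy et al \cite{gid} and Dove et al \cite{dov}. We are concerned with what its dimension, $\drum(\C)$, says about the motions of the crystal.

The largest value is understood. Power \cite{pow} proved that $\drum(\C)=d$ if and only if $\C$ has a nonzero local (finitely supported) flex, and if and only if $\C$ is of \emph{order $N$}. The latter means that the dimension $\nu_n$ of the space of $n$-fold periodic flexes, or floppy modes, is of order $n^d$. Owen and Power \cite{owe} showed, for frameworks in Maxwell counting equilibrium, that a square-summable flex already implies a local one. Later work characterised almost periodic rigidity (Badri, Kitson and Power \cite{bkp}) and first-order rigidity (Kastis and Power \cite{kp}), and extended the spectrum to other symmetry groups (Kastis and Kitson \cite{kk}). For intermediate dimensions the closest result is in Power \cite{pow-lin}, where linear pieces of the spectrum are matched with flexes localised near subspaces. That correspondence does not apply to curved spectra.

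Our main result, Theorem \ref{t:main}, covers all dimensions and all spectra. Let $E_n(u)$ be the sum of the squared speeds of a flex $u$ over a box of $(2n+1)^d$ cells, and let $b_n$ be the dimension of the space of restrictions of bounded flexes to this box. For $0\leq r\leq d$ we show that
\begin{align*}
\drum(\C)\geq r
&\iff E_n(u)=O(n^{d-r}) \text{ for some flex } u\neq0\\
&\iff \liminf n^{-(d-r+1)}E_n(u)=0 \text{ for some flex } u\neq 0\\
&\iff \inf n^{-r}b_n>0 .
\end{align*}
Moreover $b_n$ is eventually a polynomial of degree $\drum(\C)$. The case $r=d$ recovers Power's theorem and strengthens it: a flex with $\liminf E_n(u)/n=0$ agrees with a local flex on each finite set of joints.

The same methods settle the question, raised in \cite{pow-sev}, of which frameworks have a flex that vanishes at infinity. In three dimensions the set of $p$ for which there is a nonzero $p$-summable flex is always one of
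\[
(0,\infty),\quad (3,\infty),\quad (4,\infty),\quad (7,\infty),\quad \emptyset,
\]
and the geometry of $\Omega(\C)$ decides which (Theorem \ref{t:lp}).

Two questions in \cite{pow} are also answered. The first asks whether the zero set in $\bT^2$ of every real polynomial vanishing at $(1,1)$ is that of a crystal polynomial. It is, and Theorems \ref{t:mult} and \ref{t:poly} give all mode multiplicity functions in every dimension and all crystal polynomials in the plane. The second asks how far the order of $\nu_n$ determines the RUM dimension. Below order $N$ it gives a lower bound and nothing more (Theorem \ref{t:floppy}). This is why $\nu_n$ must be replaced by $b_n$ in the main theorem.

Several ingredients have antecedents elsewhere. The energy bound is a lattice counterpart of results of H\"ormander \cite{hor} and Agmon and H\"ormander \cite{ah} on tempered solutions of differential equations; our proof does not need temperedness. The case $\drum(\C)=0$ of the count parallels the Liouville theorems of Kuchment and Pinchover \cite{kuc}. The summability exponents are those of Agranovsky and Narayanan \cite{an}, Drury \cite{dru} and Guo et al \cite{gizz} for Fourier transforms in $\bR^d$, and our contribution there is to identify which occur for crystals, and when. The count of periodic modes follows the torsion point method of Sarnak and Adams \cite{sa}; torsion points were used in rigidity theory by Malestein and Theran \cite{mt}. Finally, the idea of realising a balanced system of forces by a finite network is due to Camar-Eddine and Seppecher \cite{cs}, and was developed by Guevara Vasquez, Milton and Onofrei \cite{gmo}. We give a periodic version which keeps the Maxwell count and creates no extra modes.

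Section 2 fixes terminology and Section 3 proves the main theorem. Sections 4, 5 and 6 treat decay, the inverse problem and periodic floppy modes. Section 7 gives examples, and one analytic lemma is proved in the Appendix.

\section{Crystal frameworks and Laurent polynomials.}

We use the formalism of \cite{pow}. A crystal framework $\C=(F_v,F_e,\T)$ consists of the translates of a finite set $F_v$ of joints and a finite set $F_e$ of bars under a full rank translation group $\T=\{T_k:k\in\bZ^d\}$. Its joints are written $p_{\kappa,k}=T_kp_{\kappa,0}$. Put $m=d|F_v|$. The framework is in \emph{Maxwell counting equilibrium} if $|F_e|=m$.

A velocity field is a function $u:\bZ^d\to\bC^m$, with $u(k)=(u_{\kappa,k})_\kappa$. It is an \emph{infinitesimal flex}, or simply a \emph{flex}, if
\[
\langle p_{\kappa,k}-p_{\tau,l},\,u_{\kappa,k}-u_{\tau,l}\rangle=0
\]
for every bar $[p_{\kappa,k},p_{\tau,l}]$, the form being bilinear. The real and imaginary parts of a flex are flexes, so our results hold equally for real flexes.

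Let $A=\bC[z_1^{\pm1},\dots,z_d^{\pm1}]$, and let $A_\bR$ be the subring with real coefficients. A polynomial $a=\sum a_lz^l$ acts on sequences $f:\bZ^d\to\bC$ by
\[
(af)(k)=\sum_l a_lf(k+l),
\]
and we write $\Ann f=\{a\in A:af=0\}$. Let $\Psi$ be the $|F_e|\times m$ matrix over $A_\bR$ whose row for $e=[p_{\kappa,k},p_{\tau,l}]$ is the sum of $v_ez^k$ in the columns for $\kappa$ and $-v_ez^l$ in the columns for $\tau$, where $v_e=p_{\kappa,k}-p_{\tau,l}$. On the torus $\Psi(z)=\Phi_\C(\bar z)$, where $\Phi_\C$ is the matrix function of \cite{pow}. The flexes are the solutions of $\Psi u=0$.

\begin{definition}
The \emph{mode multiplicity function} of $\C$ is $\mu(\omega)=\dim\ker\Psi(\omega)$, for $\omega\in\bT^d$. The \emph{RUM spectrum} is $\Omega(\C)=\{\omega:\mu(\omega)>0\}$, and $\drum(\C)$ is its dimension.
\end{definition}

Thus $\omega\in\Omega(\C)$ if and only if there is a nonzero flex $u(k)=\omega^ku(0)$. The $m\times m$ minors of $\Psi$ have common zero set $\Omega(\C)$ in $\bT^d$. By Cramer's rule they annihilate each coordinate of each flex.

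\begin{definition}
Let $|k|=\max|k_j|$ and $Q_n=\{k\in\bZ^d:|k|\leq n\}$. For a scalar or vector sequence $u$ put $E_n(u)=\sum_{k\in Q_n}\|u(k)\|^2$. Let $b_n$ be the dimension of the space $\{u|_{Q_n}: u \text{ a bounded flex of }\C\}$.
\end{definition}

Write $\deg a$ for the largest $|l|$ with $a_l\neq0$. Then
\begin{equation}\label{e:shift}
E_{n-\deg a}(af)\leq C_aE_n(f).
\end{equation}

\noindent{\bf Algebraic subsets of the torus.}
We use wave vector coordinates $\theta$, with $z_j=e^{2\pi i\theta_j}$. Viewed as a ring of functions on $\bT^d$, the ring $A$ is closed under complex conjugation and differentiation. A set $Y\subseteq\bT^d$ is \emph{algebraic} if it is the common zero set of some $g_1,\dots,g_s\in A$. It is then the zero set $Z(D)\subseteq\bT^d$ of the single polynomial $D=\sum|g_i|^2$. Let $I(Y)$ be the ideal of polynomials vanishing on $Y$. We say that $Y$ \emph{carries} $f$ if $I(Y)f=0$. For example, $Y$ carries $f(k)=\int\omega^k\,d\sigma(\omega)$ whenever $\sigma$ is a finite measure on $Y$.

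The following facts are standard \cite[Chapters 2 and 3]{bcr}.

\smallskip
(A1) An algebraic set has finitely many irreducible components. It is irreducible if and only if $I(Y)$ is prime, and then its proper algebraic subsets have smaller dimension. The dimension of $Y$ is the Krull dimension of $A/I(Y)$.

(A2) Let $Y$ be irreducible of dimension $d-c$. Outside a proper algebraic subset every point of $Y$ is \emph{regular}: near such a point $Y$ is the zero set of $c$ real-valued members of $I(Y)$ with independent differentials.

(A3) (\L ojasiewicz.) If $g,D\in A$ and $g$ vanishes on $Z(D)$, then $|g|^L\leq C|D|$ on $\bT^d$ for some $L$ and $C$.

\begin{lemma}\label{l:vector}
Let $Y\subseteq\Omega(\C)$ be an irreducible algebraic set. There is $v\in A^m$, not identically zero on $Y$, with $\Psi v=0$ on $Y$. If $\Ann f=I(Y)$ then $vf$ is a nonzero flex.
\end{lemma}

\begin{proof}
All $m\times m$ minors of $\Psi$ lie in $I(Y)$, so the columns of $\Psi$ are dependent over the fraction field of $A/I(Y)$. Clearing denominators gives $v$. The entries of $\Psi v$ annihilate $f$, while some entry of $v$ does not.
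\end{proof}

\section{Energy growth and the RUM dimension.}

Call a sequence $f$ \emph{tame}, with exponent $\lambda$, if $\liminf n^{-\lambda}E_n(f)<\infty$. This restricts $f$ only along a sequence of boxes and is weaker than polynomial growth. By \eqref{e:shift}, if $f$ is tame then so is $af$. The main theorem rests on three lemmas about scalar sequences.

\begin{lemma}\label{l:power}
Let $g,D\in A$, with $g$ vanishing on $Z(D)$, and let $\lambda>0$. There is an integer $K$ such that $g^Kf=0$ whenever $f$ is tame with exponent $\lambda$ and $Df=0$.
\end{lemma}

\begin{proof}
We may assume $D\neq0$. Fix an integer $s$ with $2s>\lambda+d$. Let $h=g^K/D$ off $Z(D)$ and $h=0$ on $Z(D)$. Off $Z(D)$ the derivatives of $h$ of order $j\leq s$ are bounded, using (A3), by
\[
C|g|^{K-j}|D|^{-j-1}\leq C'|g|^{K-j-L(j+1)} .
\]
For $K$ large these bounds are $O(|g|^2)$, and so they vanish to second order at $Z(D)$. Hence $h$ is of class $C^s$ and its Fourier coefficients satisfy $|h_l|\leq C(1+|l|)^{-s}$. Also $hD=g^K$ on $\bT^d$.

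Let $f_n$ equal $f$ on $Q_n$ and $0$ elsewhere. Then $Df_n$ is supported where $n-\deg D<|k|\leq n+\deg D$, and its $\ell^2$ norm is at most $CE_n(f)^{1/2}$. For fixed $k$ and large $n$, the Cauchy--Schwarz inequality gives
\[
(g^Kf)(k)=(g^Kf_n)(k)=\sum_l h_l\,(Df_n)(k+l)=O\big(n^{d/2-s}E_n(f)^{1/2}\big).
\]
The right side tends to zero along a subsequence.
\end{proof}

\begin{lemma}\label{l:prime}
Let $f\neq0$ be tame. Then $\Ann(af)=I(Y)$ for some $a\in A$ and some nonempty irreducible algebraic set $Y$. Every member of $\Ann f$ vanishes on $Y$. In particular $Y\subseteq\Omega(\C)$ if $f$ is a coordinate of a flex.
\end{lemma}

\begin{proof}
As $A$ is Noetherian we may choose $P=\Ann(af)$ maximal among the annihilators of nonzero elements of $Af$. Such an ideal is prime, and it contains $\Ann f$. Let $g_1,\dots,g_s$ generate $P$, let $D=\sum|g_i|^2\in P$ and let $Y=Z(D)$. Then $P\subseteq I(Y)$. By Lemma \ref{l:power}, applied to $af$, each member of $I(Y)$ has a power in $P$. Thus $P=I(Y)$.
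\end{proof}

\begin{lemma}\label{l:mean}
If $\Ann f=I(Y)$, where $Y$ is irreducible of dimension $d-c$, then $\liminf n^{-c}E_n(f)>0$.
\end{lemma}

\begin{proof}
The case $c=0$ is trivial. Otherwise, by (A2), after reordering the coordinates there are real-valued $q_1,\dots,q_c\in I(Y)$ such that
\[
J=\det(\partial q_i/\partial\theta_j)_{1\leq i,j\leq c}\notin I(Y).
\]
Scale so that $|q_i|\leq1$ on $\bT^d$, and choose $k_0$ with $(Jf)(k_0)\neq0$. Define polynomials $F_n$ of degree $2n$ by
\[
F_n(\cos t)=\frac1n\sum_{j=1}^n(-1)^j\cos 2jt .
\]
Then $F_n(0)=1$ and $\int_{-1}^1F_n^2\leq\int_0^\pi F_n(\cos t)^2\,dt=\pi/(2n)$. Put
\[
a_n=J\,F_n(q_1)\cdots F_n(q_c).
\]
Since $q_if=0$ we have $a_nf=Jf$. Also $\deg a_n\leq Ln$ for a fixed integer $L$.

The map $\theta\mapsto(q_1,\dots,q_c,\theta_{c+1},\dots,\theta_d)$ on $[0,1)^d$ has Jacobian $J$. By B\'ezout's theorem, in the variables $z_1,\dots,z_c$, each of its fibres has a bounded number of points with $J\neq0$. Changing variables gives
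\[
\|a_n\|_{L^2(\bT^d)}^2\leq\|J\|_\infty\int|J|\prod_{i=1}^cF_n(q_i)^2\,d\theta\leq Cn^{-c}.
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\[
|(Jf)(k_0)|^2=|(a_nf)(k_0)|^2\leq Cn^{-c}E_{Ln+|k_0|}(f).
\]
Since $E_n(f)$ increases with $n$, the lemma follows.
\end{proof}

\begin{theorem}\label{t:main}
Let $\C$ be a crystal framework in $\bR^d$ and let $r$ be an integer with $0\leq r\leq d$. The following are equivalent.

(i) $\C$ has a nonzero bounded flex $u$ with $E_n(u)=O(n^{d-r})$.

(ii) $\C$ has a nonzero flex $u$ with $\liminf n^{-(d-r+1)}E_n(u)=0$.

(iii) There is $\varepsilon>0$ such that $b_n\geq\varepsilon n^r$ for all $n\geq1$.

(iv) $\drum(\C)\geq r$.

\noindent Moreover, for large $n$ the number $b_n$ is a polynomial in $n$ of degree $\drum(\C)$.
\end{theorem}

\begin{proof}
Write $\rho=\drum(\C)$. Plainly (i) implies (ii).

Assume (ii) and let $f$ be a nonzero coordinate of $u$. It is tame, so Lemma \ref{l:prime} gives $\Ann(af)=I(Y)$ with $Y\subseteq\Omega(\C)$. By \eqref{e:shift}, $\liminf n^{-(d-r+1)}E_n(af)=0$. Lemma \ref{l:mean} now gives $d-\dim Y<d-r+1$, and (iv) follows.

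Assume (iv). Let $Y$ be a component of $\Omega(\C)$ of dimension $\rho$, and let $v$ be as in Lemma \ref{l:vector}. If $\rho=0$ then $r=0$ and a translation satisfies (i). Otherwise choose a regular point of $Y$ at which $v\neq0$. After reordering the coordinates, $Y$ is given near this point by a graph $\theta=\gamma(x)=(x,\varphi(x))$ over a small ball in $\bR^\rho$. For a smooth bump function $\chi$ on the ball put
\[
u(k)=\int e^{2\pi ik\cdot\gamma(x)}\,v(\gamma(x))\chi(x)\,dx .
\]
This is a bounded flex, and $u(0)\neq0$ for suitable $\chi$. Write $k=(k',k'')\in\bZ^\rho\times\bZ^{d-\rho}$. For each $k''$, Parseval's identity gives
\[
\sum_{k'}\|u(k',k'')\|^2=\int\|v(\gamma(x))\chi(x)\|^2\,dx .
\]
Hence $E_n(u)\leq C(2n+1)^{d-\rho}$, which gives (i).

It remains to prove the final assertion, since it shows that (iii) and (iv) are equivalent. Let $\mathcal N$ be the module of rows $h\in A^m$ with $hu=0$ for every bounded flex $u$, and let $M=A^m/\mathcal N$. By translation invariance, $h\in\mathcal N$ if and only if $(hu)(0)=0$ for all such $u$. The maps $u\mapsto(hu)(0)$ with $\deg h\leq n$ are precisely the linear functionals of $u|_{Q_n}$. So $b_n=\dim M_n$, where $M_n$ is the image in $M$ of the rows of degree at most $n$.

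Let $A_n=\{a:\deg a\leq n\}$. The graded algebra $\bigoplus A_n$ is generated by the finite-dimensional space $A_1$, and the graded module $\bigoplus M_n$ is generated by $M_0$. By Hilbert's theorem $\dim M_n$ is eventually a polynomial. Let $\bar A_n$ be the image of $A_n$ in $A/\Ann M$. Then $M_n$ is a quotient of $\bar A_n^{\oplus m}$, and $\bar A_n$ embeds in $M_n^{\oplus m}$. The degree of the polynomial is therefore that of the affine Hilbert polynomial of $A/\Ann M$, which is the Krull dimension of this ring.

A member of $\Ann M$ annihilates every phase-periodic flex, and so vanishes on $\Omega(\C)$. Conversely let $g\in I(\Omega(\C))$, and let $D$ be the sum of the squared moduli of the $m\times m$ minors of $\Psi$. By Lemma \ref{l:power}, with $\lambda=d$, a single power of $g$ annihilates every bounded flex and so lies in $\Ann M$. Thus the radical of $\Ann M$ is $I(\Omega(\C))$, and the degree is $\rho$ by (A1).
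\end{proof}

When $r=d$ the flexes in (ii) can be described more closely.

\begin{corollary}\label{c:local}
A flex $u$ with $\liminf E_n(u)/n=0$ agrees on each finite set of joints with a local flex.
\end{corollary}

\begin{proof}
By finite-dimensional duality it suffices to show that $hu=0$ whenever the row $h\in A^m$ annihilates all local flexes. These are the fields $v\delta_0$ with $v\in A^m$ and $\Psi v=0$, where $\delta_0$ is the unit mass at the origin. So $h$ lies in the row space of $\Psi$ over the fraction field of $A$, and $g(hu)=0$ for some nonzero $g\in A$. If $hu\neq0$ then Lemma \ref{l:prime} applies to $hu$ and gives a set $Y\subseteq Z(g)$, of dimension less than $d$. Lemma \ref{l:mean} and \eqref{e:shift} then give $\liminf E_n(u)/n>0$, a contradiction.
\end{proof}

An $n$-fold periodic flex is bounded and is determined by its restriction to $Q_n$, so $\nu_n\leq b_n$. Also $\drum(\C)=d$ means that $\Omega(\C)=\bT^d$, in which case $\nu_n\geq n^d$. Thus the case $r=d$, with the corollary, contains the theorem of \cite{pow}.

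\section{Vanishing flexes and summable flexes.}

\begin{definition}
An algebraic subset of $\bT^d$ is \emph{flat} if some monomial $z^l$, with $l\neq0$, is constant on it.
\end{definition}

If such a set carries $f$ then $|f(k+l)|=|f(k)|$ for all $k$. So a flat set carries no nonzero sequence that vanishes at infinity.

\begin{lemma}\label{l:transfer}
Let $S$ be a translation invariant linear space of bounded sequences. Then $\C$ has a nonzero flex with coordinates in $S$ if and only if some irreducible component of $\Omega(\C)$ carries a nonzero member of $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:prime}, either condition gives $f\in S$ with $\Ann f=I(Y)$ for an irreducible $Y\subseteq\Omega(\C)$. Any component containing $Y$ carries $f$, and Lemma \ref{l:vector} gives a nonzero flex with coordinates in $S$.
\end{proof}

If $u\in\ell^p(\bZ^d)$ with $p=2d/(d-1)$, then for every $R$ H\"older's inequality gives
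\begin{equation}\label{e:holder}
E_n(u)\leq E_R(u)+(2n+1)\Big(\sum_{|k|>R}\|u(k)\|^p\Big)^{2/p},
\end{equation}
and so $E_n(u)=o(n)$. Put $p_d=(d^2+d+2)/2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:exponents}
Let $Y\neq\bT^d$ be an irreducible algebraic set which is not flat.

(i) $Y$ carries a nonzero sequence which lies in $\ell^p$ for all $p>p_d$.

(ii) If $\dim Y=1$ then $Y$ carries no nonzero sequence in $\ell^{p_d}$.

(iii) Let $\dim Y=d-1$, and let $d-d'$ be the dimension of the largest subtorus that leaves $Y$ invariant. Then $d'\geq2$, and $Y$ carries a nonzero sequence in $\ell^p$ if and only if $p>2d'/(d'-1)$.
\end{lemma}

\begin{theorem}\label{t:vanish}
The following are equivalent for a crystal framework $\C$ in $\bR^d$.

(i) $\C$ has a nonzero flex that vanishes at infinity.

(ii) Some irreducible component of $\Omega(\C)$ is not flat.

(iii) $\C$ has a nonzero flex that is $p$-summable for every $p>p_d$.

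\noindent Also, if $\C$ has a nonzero $p$-summable flex with $p\leq 2d/(d-1)$ then it has a nonzero local flex.
\end{theorem}

\begin{proof}
The equivalence follows from Lemmas \ref{l:transfer} and \ref{l:exponents}(i), since $\bT^d$ carries $\delta_0$ and flat sets carry no nonzero vanishing sequence. The last assertion follows from \eqref{e:holder} and Corollary \ref{c:local}.
\end{proof}

Both exponents are best possible for every $d$, by Example (c) in Section 7. In the physical dimensions the answer is complete.

\begin{theorem}\label{t:lp}
Let $P(\C)$ be the set of $p\in(0,\infty)$ for which $\C$ has a nonzero $p$-summable flex. If $\Omega(\C)=\bT^d$ then $P(\C)=(0,\infty)$, and if every component of $\Omega(\C)$ is flat then $P(\C)$ is empty. In the remaining cases $P(\C)=(4,\infty)$ if $d=2$, while if $d=3$ the first applicable line below gives $P(\C)$.

(i) $(3,\infty)$, if some two-dimensional component is invariant under no circle subgroup.

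(ii) $(4,\infty)$, if some two-dimensional component is not flat.

(iii) $(7,\infty)$, if some one-dimensional component is not flat.
\end{theorem}

\begin{proof}
Points are flat, so for $d\leq3$ a proper component that is not flat has dimension $1$ or $d-1$. Apply Lemmas \ref{l:transfer} and \ref{l:exponents}.
\end{proof}

\section{The inverse problem for RUM spectra.}

Let $c_1=0,c_2,\dots,c_t\in\bR^d$ be distinct modulo $\bZ^d$ and let $\mathcal P=\bigcup_\kappa(c_\kappa+\bZ^d)$. A velocity field on $\mathcal P$ is a tuple $u=(u_1,\dots,u_t)$, where $u_\kappa(k)$ is the velocity at $c_\kappa+k$. Call a matrix $B$ over $A_\bR$ with $dt$ columns \emph{balanced} if $Bu=0$ for every infinitesimal rigid motion $u$ of $\mathcal P$. The matrix $\Psi$ of any framework on $\mathcal P$ is balanced. Up to equivalence there is no other restriction.

\begin{theorem}\label{t:universal}
For each balanced matrix $B$ there is a connected crystal framework $\C$ in $\bR^d$, with distinct joints and translation group $\bZ^d$, such that $U\Psi V=I\oplus B$. Here $I$ is an identity matrix and $U,V$ are invertible over $A_\bR$. If $B$ is square then $\C$ is in Maxwell counting equilibrium.
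\end{theorem}

\begin{proof}
We add finitely many joints and bars to $\mathcal P$ and then take all translates. Each new joint is chosen distinct modulo $\bZ^d$ from all earlier ones. This excludes only countably many positions, and there will always be uncountably many available.

To \emph{attach} a new joint means to join it to $d$ existing joints by bars with independent directions. The conditions for these bars determine the new velocity and put no constraint on the old ones. Below, $u$ denotes an arbitrary velocity field on $\mathcal P$, extended in this way to the attached joints.

Fix a row $b$ of $B$ and write
\[
(bu)(0)=\sum_{j=1}^s\langle f_j,u(p_j)\rangle,\qquad p_j\in\mathcal P,\quad 0\neq f_j\in\bR^d,
\]
with $s=0$ if $b=0$. We shall attach joints so that a single further bar imposes the condition $(bu)(0)=0$.

\smallskip
\emph{A rigid base.} Choose affinely independent points $r_1,\dots,r_d\in\mathcal P$. For $i=0,\dots,d$ in turn, choose $o_i$ outside the affine hull of $o_0,\dots,o_{i-1},r_1,\dots,r_{d-i}$ and attach it to these $d$ points, which are affinely independent by induction. The $o_i$ span a nondegenerate simplex with all its edges present. So $u$ agrees on them with a unique infinitesimal rigid motion $u^0$. Put $w=u-u^0$. Since $b$ is balanced,
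\[
(bu)(0)=\sum_j\langle f_j,w(p_j)\rangle .
\]
Every point of $\bR^d$ lies outside some facet hyperplane of the simplex, and so may be attached to the vertices of that facet. Call a new joint attached in this way an \emph{anchor}. At an anchor $w=0$.

\smallskip
\emph{Positions.} Choose $x_j\neq p_j$ on the line $p_j+\bR f_j$. Next choose $y_0,\dots,y_{s+1}$ in turn and put $e_j=y_j-y_{j-1}$ and $h_j=y_j-x_j$. For $1\leq j\leq s$ we require that the pairs $e_j,h_j$ and $f_j,h_j$ are independent. We also require that the orthogonal projection of $e_{j+1}$ on the plane $\Pi_j=\operatorname{span}(e_j,h_j)$ is
\[
\alpha_je_j+\beta_jh_j,\qquad\text{with }\alpha_j\beta_j\neq0 .
\]
For this each $y_j$ need only avoid finitely many lines and hyperplanes. Put $\gamma_j=\beta_j\alpha_{j+1}\cdots\alpha_s$ and choose $a_j\in\bR^d$ with
\[
\langle a_j,f_j\rangle=1,\qquad \langle a_j,h_j\rangle=1/\gamma_j .
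\]

\emph{Bars.} Make $y_0$ and $y_{s+1}$ anchors. Attach $x_j$ to $p_j$ and to $d-1$ new anchors whose directions from $x_j$ span $a_j^\perp$. This is possible since $f_j\notin a_j^\perp$, and it gives
\[
w(x_j)=\langle f_j,w(p_j)\rangle\,a_j .
\]
For $j=1,\dots,s$ attach $y_j$ to $y_{j-1}$, to $x_j$, and to $d-2$ new anchors whose directions from $y_j$ span $\Pi_j^\perp$. Then $w(y_j)$ is orthogonal to $\Pi_j^\perp$. So the numbers $\tau_j=\langle w(y_j),e_{j+1}\rangle$ satisfy $\tau_0=0$ and
\begin{align*}
\tau_j&=\alpha_j\langle w(y_j),e_j\rangle+\beta_j\langle w(y_j),h_j\rangle\\
&=\alpha_j\tau_{j-1}+\beta_j\gamma_j^{-1}\langle f_j,w(p_j)\rangle .
\end{align*}
It follows that $\tau_s=(bu)(0)$. Finally add the \emph{closing bar} $[y_s,y_{s+1}]$, for which
\begin{equation}\label{e:closing}
\langle y_s-y_{s+1},u(y_s)-u(y_{s+1})\rangle=-\tau_s=-(bu)(0).
\end{equation}

\emph{The framework.} Do this separately for each row of $B$. To ensure connectedness, attach one further joint for each point $p$ among $c_2,\dots,c_t$ and the standard basis vectors, with $0$ and $p$ among its neighbours. Let $F_v$ consist of the $c_\kappa$ and all the new joints, and let $F_e$ consist of all the bars. List the attaching bars before the closing bars, and the $c_\kappa$ before the new joints. Then
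\[
\Psi=\begin{bmatrix}X(z)&G\\0&G'\end{bmatrix},
\]
where $G$ and $G'$ are constant real matrices. In the order of attachment $G$ is block triangular with invertible $d\times d$ diagonal blocks. The extension of a field $u$ on $\mathcal P$ to the new joints is $-G^{-1}Xu$, so \eqref{e:closing} says that $G'G^{-1}X=B$. Block elimination reduces $\Psi$ to $I\oplus B$.
\end{proof}

The bars here may cross, as the definition in \cite{pow} allows. We make no claim about realisation by ideal zeolites.

To produce balanced matrices, let $W$ be the matrix over $A_\bR$, of determinant $1$, given by $Wu=(u_1,u_2',\dots,u_t')$, where
\[
u_\kappa'=u_\kappa-\Big(1+\sum_{i=1}^dc_{\kappa,i}(z_i-1)\Big)u_1 .
\]
For an infinitesimal rigid motion each $u'_\kappa$ is zero, and $u_1$ is an affine function of $k$ with skew-symmetric linear part.

\begin{theorem}\label{t:mult}
The following are equivalent for a function $\mu:\bT^d\to\{0,1,2,\dots\}$.

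(i) $\mu$ is the mode multiplicity function of a crystal framework in $\bR^d$.

(ii) $\mu$ is the mode multiplicity function of a connected crystal framework in $\bR^d$ in Maxwell counting equilibrium.

(iii) $\mu$ is bounded, each set $\{\mu\geq j\}$ is algebraic, $\mu(\bar\omega)=\mu(\omega)$ for all $\omega$, and $\mu(1,\dots,1)\geq d$.

\noindent In particular the RUM spectra are exactly the conjugation invariant algebraic subsets of $\bT^d$ that contain $(1,\dots,1)$.
\end{theorem}

\begin{proof}
Plainly (ii) implies (i). Also (i) implies (iii), since the sets $\{\mu\geq j\}$ are defined by minors of $\Psi$, the coefficients of $\Psi$ are real, and translations are flexes.

Assume (iii) and choose $t$ with $dt\geq\max\mu$. Write $\{\mu\geq j\}=Z(D_j)$ with $D_j\geq0$ on $\bT^d$. Then $q_j(z)=D_j(z)+D_j(z^{-1})$ lies in $A_\bR$ and has the same zero set. The polynomial $\Delta=\sum_i(2-z_i-z_i^{-1})$ annihilates affine functions and its only zero in $\bT^d$ is $(1,\dots,1)$. Hence
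\[
B=\operatorname{diag}(\Delta q_1,\dots,\Delta q_d,q_{d+1},\dots,q_{dt})\,W
\]
is balanced. Since $\mu(1,\dots,1)\geq d$, the $j$th diagonal entry vanishes exactly where $\mu\geq j$. So $\dim\ker B(\omega)=\mu(\omega)$, and Theorem \ref{t:universal} gives (ii). For the last assertion take $\mu$ to be $d$ times the indicator function of the set.
\end{proof}

Recall that the crystal polynomial is $\det\Phi_\C$, normalised by a scalar and a monomial factor.

\begin{theorem}\label{t:poly}
A nonzero real polynomial $q(z_1,z_2)$ is, up to this normalisation, the crystal polynomial of a framework in $\bR^2$ if and only if $q$ and its gradient vanish at $(1,1)$.
\end{theorem}

\begin{proof}
Put $x=z_1-1$ and $y=z_2-1$. The condition says that $q$ lies in the ideal $(x,y)^2$ of $A_\bR$. This ideal is invariant under $z\mapsto z^{-1}$, so we may work with $\det\Psi$. After constant column operations, two columns of $\Psi$ vanish at $(1,1)$, because of the two translations. This proves necessity. Conversely write $q=xy\,h_3-x^2h_2-y^2h_1$ with $h_i\in A_\bR$. For $t=2$ the matrix
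\[
B=\begin{bmatrix}x&0&h_1&0\\0&y&h_2&0\\y&x&h_3&0\\0&0&0&1\end{bmatrix}W
\]
is balanced and has determinant $q$. Apply Theorem \ref{t:universal}, noting that $\det U$ and $\det V$ are scalar multiples of monomials.
\end{proof}

In particular, if $q(1,1)=0$ then $q^2$, once normalised, is a crystal polynomial. This solves the Problem in Section 5 of \cite{pow}.

\section{The order of the periodic floppy modes.}

The counting formula of \cite{pow} reads
\[
\nu_n=\sum_{\omega_1^n=\dots=\omega_d^n=1}\mu(\omega).
\]
A \emph{torsion coset} is a set $\zeta H$, where $\zeta\in\bT^d$ has finite order and $H$ is a subtorus, possibly trivial. Laurent's theorem \cite{lau}, restricted to $\bT^d$, states that the points of finite order in an algebraic set $Y$ lie in finitely many torsion cosets contained in $Y$.

\begin{theorem}\label{t:floppy}
Let $s$ be the largest dimension of a subtorus in $\Omega(\C)$, let $s'$ be the largest dimension of a torsion coset in $\Omega(\C)$, and let $\rho=\drum(\C)$.

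(i) There are positive integers $C,L$ such that $n^s\leq\nu_n\leq Cn^{s'}$ for all $n$, with $\nu_n\geq n^{s'}$ when $L$ divides $n$ and $\nu_n\leq Cn^s$ when $n$ is prime to $L$.

(ii) Either $s=s'=\rho=d$, or $0\leq s\leq s'\leq\rho\leq d-1$. Every such triple occurs for a framework in Maxwell counting equilibrium.
\end{theorem}

\begin{proof}
(i) A coset $\zeta H$ has $n^{\dim H}$ points of order dividing $n$ if the order of $\zeta$ in $\bT^d/H$ divides $n$, and it has none otherwise. Take the finite list of cosets given by Laurent's theorem, adjoin a torsion coset in $\Omega(\C)$ of dimension $s'$, and let $L$ be the product of the corresponding orders. When $n$ is prime to $L$ only the subtori in the list contribute. Since $1\leq\mu\leq m$ on $\Omega(\C)$, all four inequalities follow from the counting formula.

(ii) The inequalities are clear, and $\rho=d$ forces $\Omega(\C)=\bT^d$. For $\rho<d$ let $\zeta=(3+4i)/5$, which is not a root of unity, and consider
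\[
\big(\bT^s\times\{1\}^{d-s}\big)\cup\big(\bT^{s'}\times\{-1\}^{d-s'}\big)\cup\big(\bT^\rho\times\{\zeta,\bar\zeta\}^{d-\rho}\big).
\]
The last coordinate separates the three pieces. Every subtorus in this set lies in the first piece, and the third has no point of finite order. By Theorem \ref{t:mult} this set, and also $\bT^d$, is the spectrum of a framework of the required kind.
\end{proof}

\section{Determinations for some frameworks.}

\noindent{\bf Example (a): The kagome frameworks.}
By \cite{pow} the spectrum of the planar kagome framework is a union of three circles, and that of the kagome net is a union of six $2$-tori. In both cases the least energy growth of a nonzero flex is of order $n$, and no nonzero flex vanishes at infinity. The function $b_n$ is eventually linear for the former and quadratic for the latter.

\medskip
\noindent{\bf Example (b): The octagon zeolite $\C_{\rm oct}$.}
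The factorisation of the crystal polynomial in \cite[Section 7]{pow} shows that the spectrum is the union of the two loci
\[
\sin^2\pi\theta_1=a\sin^2\pi\theta_2,\qquad a=\sqrt3\pm\sqrt2 .
\]
Neither contains a line. Indeed, if just one coordinate varies along the line then just one side is constant, and if both vary then taking mean values gives $a=1$. So $\rho=1$ and $s'=0$, and the one-dimensional components are not flat. By Laurent's theorem the spectrum has only finitely many rational wave vectors, as was suggested in \cite{pow}. Thus $\nu_n$ is bounded while $b_n$ grows linearly. This framework has a nonzero $p$-summable flex exactly when $p>4$.

\medskip
\noindent{\bf Example (c): Extremal decay.}
For $j\geq2$ the map $B_j(\zeta)=(j\zeta-1)/(j-\zeta)$ preserves $\bT$, fixes $1$ and commutes with conjugation. By Theorem \ref{t:mult} the sets
\begin{align*}
K&=\{(\zeta,B_2(\zeta),\dots,B_d(\zeta)):\zeta\in\bT\},\\
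S_{d'}&=\{z\in\bT^d:z_{d'}=B_2(z_1)\cdots B_2(z_{d'-1})\},\qquad 2\leq d'\leq d,
\end{align*}
are spectra of frameworks in Maxwell counting equilibrium. They are irreducible, being analytic images of tori. The curve $K$ is not flat, since its coordinate functions have distinct zeros, and no poles, in the unit disc. So its framework has $P(\C)=(p_d,\infty)$.

The hypersurface $S_{d'}$ has an equation $\theta_{d'}=\sum_{j<d'}\varphi(\theta_j)$ with $\varphi'$ nonconstant. It is therefore not flat, and it is invariant only in the last $d-d'$ coordinate directions. Its framework has $P(\C)=(2d'/(d'-1),\infty)$. Thus $K$ and $S_d$ show that the exponents in Theorem \ref{t:vanish} are sharp, and for $d=3$ the sets $S_3$, $S_2$ and $K$ give the three cases of Theorem \ref{t:lp}.

\section{Appendix}

We prove the three parts of Lemma \ref{l:exponents}.

\medskip
\noindent{\bf Sets that are not flat.}
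We first show that no nonempty open set of regular points of $Y$ lies in a hyperplane $\alpha\cdot\theta=\text{constant}$, with $0\neq\alpha\in\bR^d$. Suppose otherwise, and let $V\subseteq(\bC^*)^d$ be the irreducible complex variety defined by $I(Y)$. Near a regular point $V$ is the complexification of $Y$. So the rational form $\sum\alpha_j\,dz_j/z_j$ vanishes on an open subset of $V$, and hence identically. Taking residues on a normal projective model of $V$ gives $\sum\alpha_j\operatorname{ord}_E z_j=0$ for every prime divisor $E$. These equations have integer coefficients, so they have a solution $0\neq l\in\bZ^d$. Then $z^l$ has no zeros or poles and is constant, contrary to hypothesis.

An analytic chart of $Y$, defined on a ball, therefore has $d+1$ affinely independent image points. Compose it with a polynomial arc in the ball which passes close to their preimages. This gives an analytic arc $\theta=\gamma(t)$ in $Y$ that lies in no hyperplane. Its Wronskian $\det(\gamma',\dots,\gamma^{(d)})$ is not identically zero.

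Let $\chi\geq0$ be a nonzero smooth bump function on a short interval where the Wronskian does not vanish. Drury's restriction theorem for such curves, in dual form, gives
\[
F(\xi)=\int e^{2\pi i\xi\cdot\gamma(t)}\chi(t)\,dt\ \in L^p(\bR^d)\qquad\text{for all }p>p_d
\]
(see \cite{dru} and also \cite{bra}). The restriction of $F$ to $\bZ^d$ is nonzero and is carried by $Y$. Since $F=F*\beta$ for a Schwartz function $\beta$, we have $|F(k)|^p\leq C\int|F(\xi)|^p|\beta(k-\xi)|\,d\xi$. Summing over $k$ proves (i).

\medskip
\noindent{\bf Curves.}
We adapt the covering argument of Guo et al \cite{gizz}, using weak convergence to include the endpoint. For endpoint results in $\bR^d$ see Cao and Pham \cite{cp}.

Put $\sigma=d(d+1)/2$ and $p=p_d=\sigma+1$, and let $p'$ be the conjugate exponent. Suppose that $Y$ carries a nonzero $f\in\ell^p$. By Lemma \ref{l:prime}, and since points are flat, we may assume that $\Ann f=I(Y)$. The distribution $\Lambda(\psi)=\sum_k\widehat\psi(k)f(k)$ on $\bT^d$ satisfies $\Lambda(a\psi)=\sum_k\widehat\psi(k)(af)(k)$ for $a\in A$. So $\Lambda$ is supported on $Y$. By (A2) it annihilates every test function which is supported near a regular point and vanishes on $Y$.

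It suffices to show that $\Lambda=0$ near each regular point. For then $\Lambda$ has finite support. If $g\notin I(Y)$ vanishes on that support, we get $g^Kf=0$ for some $K$, which is a contradiction.

Near a regular point write $Y$ as a graph $\theta=\gamma(t)$, with $t=\theta_1$ say, and let $\psi$ be a test function supported there. Take $\eta\in C_c^\infty(-1,1)$ with $\sum_j\eta(t-j)=1$. For small $\delta>0$ consider the $O(1/\delta)$ integers $j$ for which $\eta(t/\delta-j)\psi(\gamma(t))$ is not identically zero. For each such $j$ choose an orthonormal basis $e_1,\dots,e_d$ with $\gamma^{(i)}(j\delta)\in\operatorname{span}(e_1,\dots,e_i)$ for all $i\leq d$, and put $L_jy=\sum_i\delta^iy_ie_i$. By Taylor's theorem the vectors $L_j^{-1}(\gamma(t)-\gamma(j\delta))$, for $|t-j\delta|\leq\delta$, lie in a fixed ball. Let $\beta\in C_c^\infty(\bR^d)$ equal $1$ on this ball, and put
\[
\psi_j(\theta)=\eta(\theta_1/\delta-j)\,\psi(\gamma(\theta_1))\,\beta\big(L_j^{-1}(\theta-\gamma(j\delta))\big).
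\]
Then $\sum\psi_j=\psi$ on $Y$, and so $\Lambda(\psi)=\Lambda(\sum\psi_j)$.

The functions $y\mapsto\psi_j(\gamma(j\delta)+L_jy)$ have a common compact support and uniformly bounded derivatives of each order. Hence
\[
|\widehat\psi_j(k)|\leq C\delta^\sigma(1+\|L_j^Tk\|)^{-d-1}.
\]
Since $\|L_j\|\leq1$ and $|\det L_j|=\delta^\sigma$, comparison with an integral gives $\|\widehat\psi_j\|_1\leq C$. Also $\|\psi_j\|_2^2\leq C\delta^\sigma$, and at most two of the $\psi_j$ are nonzero at any point. Thus the map $(c_j)\mapsto\sum c_j\widehat\psi_j$ has norm $O(1)$ on $\ell^1$ and $O(\delta^{\sigma/2})$ on $\ell^2$. By the Riesz--Thorin theorem it has norm $O(\delta^{\sigma/p})$ on $\ell^{p'}$, and so
\[
\Big\|\sum_j\widehat\psi_j\Big\|_{p'}\leq C\delta^{\sigma/p}\delta^{-1/p'}=C .
\]
Each entry of $\sum\widehat\psi_j$ is $O(\delta^{\sigma-1})$. So these sequences tend weakly to zero in $\ell^{p'}$ as $\delta\to0$, and $\Lambda(\psi)=0$. This proves (ii).

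\medskip
\noindent{\bf Hypersurfaces.}
After a change of basis in $\bZ^d$ we have $Y=Y_0\times\bT^{d-d'}$, where $Y_0$ is an irreducible hypersurface in $\bT^{d'}$ invariant under no nontrivial subtorus. If $d'=1$ then $Y_0$ is a point and $Y$ is flat, so $d'\geq2$.

If $Y$ carries a nonzero $f\in\ell^p$, then some slice $f_0=f(\cdot,k'')$ is a nonzero member of $\ell^p(\bZ^{d'})$ carried by $Y_0$. Lemmas \ref{l:prime} and \ref{l:mean}, in dimension $d'$, give $\liminf E_n(f_0)/n>0$. By \eqref{e:holder}, $p>2d'/(d'-1)$.

For the converse we show that $Y_0$ has a regular point of nonzero Gaussian curvature in the coordinates $\theta$. If not, the Gauss map has constant rank less than $d'-1$ on some nonempty open set $U$ of regular points. Its level sets there are open pieces of affine subspaces of positive dimension (Hartman and Nirenberg \cite{hn}). So each $\omega\in U$ lies on a line segment in $Y_0$. By analyticity $Y_0$ contains the whole line, and therefore its closure $\omega H$, where $H$ is a nontrivial subtorus.

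There are countably many subtori, and each set $\{\omega:\omega H\subseteq Y_0\}$ is an algebraic subset of $Y_0$. Countably many sets of smaller dimension cannot cover $U$, so one of these sets equals $Y_0$. This contradicts the choice of $Y_0$.

Take a nonzero smooth density $\chi\geq0$ on $Y_0$, supported where the curvature is nonzero. By stationary phase \cite[Chapter VIII]{ste} its Fourier coefficients satisfy $f_0(k')=O(|k'|^{-(d'-1)/2})$, where $f_0(k')=\int_{Y_0}\omega^{k'}\chi$. The sequence $f_0(k')\delta_0(k'')$ is nonzero, is carried by $Y$, and lies in $\ell^p$ for $p>2d'/(d'-1)$. This proves (iii). \qed

\end{document}
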